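# Relative ground states of non-parabolic Heisenberg spin systems and the magnetization jump of the icosahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** At fixed total spin $S$, the energy of a classical Heisenberg spin system is bounded below by a parabola. Schmidt and Luban showed that certain coplanar ground states make this bound exact. We study systems without such states. If the lowest eigenspace of the coupling matrix has vanishing third moments, we improve the bound by an explicit term that vanishes identically only in the coplanar case. For the icosahedron we obtain the sharp bound for $7\le S\le 12$ and all states that attain it. We then prove that the magnetization of the icosahedron jumps at a critical field, above which the decagon states are the only ground states up to saturation. The optimality of these states and the jump have so far rested on numerical evidence.

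## 1. Introduction

Schmidt and Luban [1] proved that the minimal energy $E_{\min}(S)$ at total spin $S$ lies on or above a parabola $P(S)$. They also showed that $E_{\min}=P$ if there is a coplanar, weakly symmetric ground state with $S=0$, and gave a converse under smoothness assumptions. They conjectured that the icosahedron and the dodecahedron are not parabolic. They left open the corresponding question for the maximal energy of the icosahedral polyhedra.

Schröder, Schmidt, Schnack and Luban [2] later found that the icosahedron has a magnetization jump at $B_c\approx5.87614$. They constructed a low-field "4-$\theta$ family" and a high-field "decagon family" of stationary states. That these are global minima, and hence that the jump exists, was inferred from numerical evidence. Further numerical studies are [3, 4]. The rigorous theory of ground states in a field [5, 6] does not settle the matter: as noted in [6], for the icosahedron it leads to spin configurations of dimension greater than three. We know of no earlier proof of the optimality of the decagon family, or of the jump.

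We prove the following.

- For a class of systems that includes the icosahedron and the dodecahedron, the bound $P(S)$ can be raised by an explicit amount (theorem 1). In this class, contact with the parabola at a single $S\in(0,N)$ already forces a coplanar ground state. This settles the questions from [1] mentioned above.
- For the icosahedron and $7\le S\le12$,
$$E_{\min}(S)=P(S)+\tfrac{\sqrt5-1}{60}(12-S)^2,$$
and only the decagon states attain this value (theorem 2).
- The icosahedron has a critical field $B_c$ at which the magnetization jumps. Between $B_c$ and saturation the decagon states are the only ground states (theorem 3).

We locate $B_c$ only within the interval $(5.866,\,6+\sqrt5)$, and we do not determine the ground states below it.

Section 2 fixes the notation and section 3 contains the general bound. Section 4 treats the relative ground states of the icosahedron. Section 5 proves a uniqueness property of its stationary states, from which section 6 derives the jump. A summary follows in section 7.

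## 2. Notations, definitions, and general results

A *state* is a sequence of unit vectors $\mathbf s_\mu\in\mathbb R^3$, $\mu=1,\dots,N$. Its total spin is $\mathbf S=\sum_\mu\mathbf s_\mu$, and $S=|\mathbf S|$. With a fixed unit vector $\mathbf e$, the energies without and with a field are
$$H_0=\sum_{\mu\nu}J_{\mu\nu}\,\mathbf s_\mu\cdot\mathbf s_\nu,\qquad H_B=H_0-B\,\mathbf S\cdot\mathbf e .\tag{1}$$
As in [1], the symmetric matrix $\mathbb J$ is taken in the homogeneous gauge, so that all its row sums equal $j$. The extremal values of $H_0$ at fixed $S$ are $E_{\min}(S)$ and $E_{\max}(S)$. States attaining the former are *relative ground states*.

We use two standard facts, cf. [5]. First, by rotational invariance, a ground state of $H_B$ with $B>0$ has $\mathbf S=S\mathbf e$ and is a relative ground state. We call $S$ its *magnetization*. Second, ground states at fields $B<B'$ satisfy $S\le S'$, as one sees by adding the two minimality inequalities.

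Write $\langle f\rangle=N^{-1}\sum_\mu f_\mu$ and $\|f\|^2=\langle|f|^2\rangle$. Let $j_1$ be the smallest eigenvalue of $\mathbb J$ on the space $\{f:\langle f\rangle=0\}$, and let $V$ be its eigenspace there. We assume that $\mathbb J$ has a further eigenvalue on this space, and denote the next one by $j_1+g$. The bounding parabola of [1] is
$$P(S)=\frac{j-j_1}{N}S^2+Nj_1 .\tag{2}$$

We call $V$ *odd* if $\langle f_1f_2f_3\rangle=0$ for all $f_1,f_2,f_3\in V$. This holds, for example, if some permutation of the sites acts on $V$ as $-1$. Let $\Lambda$ be the least constant with $f_\mu^2\le\Lambda\|f\|^2$ for all $f\in V$ and all $\mu$. Finally, put
$$\Delta=\min\big\|\,|\mathbf u|^2-1\big\| ,\tag{3}$$
where $\mathbf u$ runs through the families of vectors $\mathbf u_\mu\perp\mathbf e$ whose components lie in $V$. Thus $\Delta=0$ iff there is a coplanar state with components in $V$. For antiferromagnets these are the coplanar, weakly symmetric ground states of [1].

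## 3. Refined bounding parabolas

**Theorem 1.** *Let $V$ be odd and $x=S/N$. Every state satisfies*
$$H_0\ \ge\ P(S)+gN\Delta^2\,\frac{4x^2(1-x^2)^2}{\big(1+\sqrt{1+\Lambda}\big)^2\big(4x^2+\Lambda(1-x^2)\big)} .\tag{4}$$
*Consequently, the following are equivalent:*

1. *$E_{\min}(S)=P(S)$ for one $S\in(0,N)$;*
2. *$E_{\min}(S)=P(S)$ for all $S$;*
3. *there is a coplanar state with components in $V$.*

**Proof:** By continuity we may assume $0<x<1$, and by a rotation $\mathbf S=S\mathbf e$. Put $q=1-x^2$. Project the components of $\mathbf s$ orthogonally onto the span of $V$ and the constants. The result is $\hat{\mathbf s}_\mu=\mathbf u_\mu+(x+z_\mu)\mathbf e$, where $\mathbf u_\mu\perp\mathbf e$, and $z$ and the components of $\mathbf u$ lie in $V$. With $\varepsilon=\|\mathbf s-\hat{\mathbf s}\|$, the expansion in eigenvectors gives
$$H_0\ge P(S)+gN\varepsilon^2,\qquad \|\mathbf u\|^2+\|z\|^2\le q .$$
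Hence $|\hat{\mathbf s}_\mu|\le x+\sqrt{\Lambda q}\le\sqrt{1+\Lambda}$, and $F=|\hat{\mathbf s}|^2-1$ obeys $\|F\|\le(1+\sqrt{1+\Lambda})\,\varepsilon$.

Write $F=F_0+2xz$ with $F_0=|\mathbf u|^2+z^2-q$. Since $V$ is odd, $\|F\|^2=\|F_0\|^2+4x^2\|z\|^2$. Rescaling (3) and applying the Cauchy–Schwarz inequality, we obtain
$$q\Delta\le\big\||\mathbf u|^2-q\big\|\le\|F_0\|+\sqrt{\Lambda q}\,\|z\|\le\|F\|\sqrt{1+\frac{\Lambda q}{4x^2}} .$$
This proves (4), and (4) shows that 1 implies 3. If $\mathbf u$ is a state as in 3, lying in the plane $\mathbf e^\perp$, then the state $\sqrt q\,\mathbf u_\mu+x\mathbf e$ of [1] has energy $P(S)$. So 3 implies 2, which implies 1. ∎

We do not use the converse theorem of [1]. As stated, it needs an additional hypothesis: every state of the tetrahedron is a relative ground state, so a smooth family of them can start at the non-coplanar regular tetrahedron.

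**Corollary 1.** *Let the icosahedral rotation group $\mathcal Y$ act transitively on the sites by symmetries of $\mathbb J$, and let $V$ be a three-dimensional irreducible representation. Then*
$$E_{\min}(S)\ge P(S)+\frac{gN}{54}\,x^2(1-x^2)^2 .\tag{5}$$

**Proof:** We have $V=\{(\boldsymbol\zeta\cdot\mathbf v_\mu)_\mu:\boldsymbol\zeta\in\mathbb R^3\}$, where the unit vectors $\mathbf v_\mu$ form an orbit of $\mathcal Y$. There are no $\mathcal Y$-invariant spherical harmonics of degrees $1,\dots,5$. Averages of polynomials of degree at most 5 over the orbit therefore equal their averages over the sphere, cf. [7]. Hence $V$ is odd and $\Lambda=3$.

In (3) we have $|\mathbf u_\mu|^2=\mathbf v_\mu^{\top}R\,\mathbf v_\mu$, with $R$ symmetric of rank at most 2. Then $2\operatorname{Tr}R^2\ge(\operatorname{Tr}R)^2$, and
$$\big\||\mathbf u|^2-1\big\|^2=\frac{(\operatorname{Tr}R)^2+2\operatorname{Tr}R^2}{15}-\frac23\operatorname{Tr}R+1\ge\frac16 .$$
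Inserting $\Delta^2\ge1/6$ into (4) gives (5). ∎

By the eigenvalue tables of [1], the corollary applies to the icosahedron and the dodecahedron. It also applies to $-\mathbb J$ for these two systems and for the icosidodecahedron. In all five cases the relevant bounding parabola is missed at every $S\in(0,N)$.

## 4. Relative ground states of the icosahedron

From now on $J_{\mu\nu}=1$ for neighboring vertices of the icosahedron, and $J_{\mu\nu}=0$ otherwise. Thus $P(S)=\frac{5+\sqrt5}{12}S^2-12\sqrt5$. We abbreviate
$$\kappa=\sqrt5-1,\qquad K=\frac{5+\sqrt5}2,\qquad k=\frac1K=\frac{5-\sqrt5}{10}.$$

### 4.1. Pair variables

The vertices form six antipodal pairs $i,i'$. Put
$$\mathbf a_i=\tfrac12(\mathbf s_i+\mathbf s_{i'}),\qquad\mathbf b_i=\tfrac12(\mathbf s_i-\mathbf s_{i'}).$$
The constraints become $|\mathbf a_i|^2+|\mathbf b_i|^2=1$ and $\mathbf a_i\cdot\mathbf b_i=0$, and $\mathbf S=2\sum_i\mathbf a_i$. We decompose $\mathbf b_i=\mathbf u_i+z_i\mathbf e$ with $\mathbf u_i\perp\mathbf e$.

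For $i\ne l$, the vertex $i$ is adjacent to exactly one of $l,l'$. Put $C_{il}=1$ in the first case, $C_{il}=-1$ in the second, and $C_{ii}=0$. Then
$$H_0=2\sum_{i\ne l}(\mathbf a_i\cdot\mathbf a_l+C_{il}\,\mathbf b_i\cdot\mathbf b_l).$$
The matrix $C$ represents $\mathbb J$ on the vectors that change sign under inversion. Its eigenvalues are $\pm\sqrt5$, each threefold. Hence $\Pi=\frac12(1+C/\sqrt5)$ is an orthogonal projector with $\Pi_{ii}=\frac12$, and
$$(1-\Pi)_{il}=\tfrac12\,\mathbf v_i\cdot\mathbf v_l$$
for unit vectors $\mathbf v_i\in\mathbb R^3$ with $(\mathbf v_i\cdot\mathbf v_l)^2=\frac15$ for $i\neq l$. The $\pm\mathbf v_i$ are the vertices of a regular icosahedron, the "great icosahedron" ground state of [1].

For a family $\mathbf x=(\mathbf x_i)$ write $|\mathbf x|^2=\sum_i|\mathbf x_i|^2$ and $X_{\mathbf x}=\frac12\sum_i\mathbf x_i\mathbf v_i^{\top}$. Then
$$(\Pi\mathbf x)_i=\mathbf x_i-X_{\mathbf x}\mathbf v_i,\qquad X_{\Pi\mathbf x}=0,\qquad|\Pi\mathbf x|^2=|\mathbf x|^2-2\operatorname{Tr}X_{\mathbf x}^{\top}X_{\mathbf x}.\tag{6}$$

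For $0<m<1$ put $\delta=1-m$ and
$$G_m=K|\Pi\mathbf b|^2+\sum_i|\mathbf a_i-m\mathbf e|^2 .\tag{7}$$
Substituting $C=\sqrt5(2\Pi-1)$ gives
$$H_0=\tfrac12S^2-12\sqrt5+2\kappa\,(G_m+m\,\mathbf S\cdot\mathbf e-6m^2).\tag{8}$$
With $S_m=2+10m$ and $B_m=S_m+2\kappa m$, it follows that
$$H_{B_m}=h(m)+\tfrac12|\mathbf S-S_m\mathbf e|^2+2\kappa\,(G_m-\delta^2),\tag{9}$$
where $h(m)$ does not depend on the state.

**Lemma 1.** *The matrices $\mathbf v_i\mathbf v_i^{\top}$ form a basis of the symmetric $3\times3$ matrices. For a unit vector $\mathbf n$ we have $\mathbf n\mathbf n^{\top}=\sum_iw_i\mathbf v_i\mathbf v_i^{\top}$, where*
$$w_i=\frac{5(\mathbf n\cdot\mathbf v_i)^2-1}4\in[-\tfrac14,1],\qquad\sum_iw_i=\sum_iw_i^2=1 .$$

**Proof:** The Gram matrix of these six matrices has diagonal entries $1$ and other entries $\frac15$, so it is invertible. This is Gerzon's argument for equiangular lines [8]. The trace of the expansion gives $\sum w_i=1$. Pairing the expansion with $\mathbf v_i\mathbf v_i^{\top}$ gives the formula for $w_i$, and pairing it with $\mathbf n\mathbf n^{\top}$ then gives $\sum w_i^2=1$. ∎

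A *decagon state* with parameter $m$ is a state with $\Pi\mathbf b=0$, with $\mathbf a_l=\mathbf e$ for one $l$, and with $\mathbf a_i=m\mathbf e$ for all $i\ne l$.

By (6) and lemma 1, such states are given by $\mathbf b_i=X\mathbf v_i$, where $X$ is any map into $\mathbf e^\perp$ with $X^{\top}X=\frac54(1-m^2)(1-\mathbf v_l\mathbf v_l^{\top})$. Two spins equal $\mathbf e$, and the other ten, $m\mathbf e\pm X\mathbf v_i$, form a regular decagon. This is the family of [2]. It has $\mathbf S=S_m\mathbf e$, $G_m=\delta^2$ and $H_{B_m}=h(m)$.

**Lemma 2.** *If $\mathbf b_l=0$ for some $l$, then $G_m\ge\delta^2$, with equality only for decagon states.*

**Proof:** Since $|\mathbf a_l|=1$, the term $|\mathbf a_l-m\mathbf e|^2$ in (7) is at least $\delta^2$, with equality only for $\mathbf a_l=\mathbf e$. If $G_m=\delta^2$, all other terms must vanish. ∎

### 4.2. The rank condition

The dimension of spin space enters through one fact: $X_{\mathbf u}$ maps $\mathbb R^3$ into a plane and so has a kernel. We use a kernel vector to choose site-dependent multipliers, in the spirit of Lyons and Kaplan [9].

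For $\sigma<1$ define $\varphi(\sigma)=\sigma-m^2\sigma/(1-\sigma)$. Then $\varphi(\delta)=\delta^2$, and for every vector $\mathbf a$,
$$|\mathbf a-m\mathbf e|^2+\sigma(1-|\mathbf a|^2)=\varphi(\sigma)+\frac{|(1-\sigma)\mathbf a-m\mathbf e|^2}{1-\sigma}.\tag{10}$$
Let $0.3\le m<1$. Given a unit vector $\mathbf n$ with coefficients $w_i$, put
$$t_0=\frac{\delta}{1-k\delta}<1,\qquad\sigma_i^0=\frac{t_0w_i}{1+kt_0w_i}\in(-\tfrac13,\delta].\tag{11}$$
If $\mathbf n=\pm\mathbf v_l$, then $\sigma_l^0=\delta$ and the other $\sigma_i^0$ vanish.

**Lemma 3.** *Let $0.3\le m<1$.*

1. *If $X_{\mathbf x}\mathbf n=0$, then $K|\Pi\mathbf x|^2\ge\sum_i\sigma_i^0|\mathbf x_i|^2$.*
2. *$\sum_i\varphi(\sigma_i^0)\ge\delta^2$, with equality only if $\mathbf n=\pm\mathbf v_l$ for some $l$.*

**Proof:** 1. By lemma 1, $\sum_iw_i|X_{\mathbf x}\mathbf v_i|^2=|X_{\mathbf x}\mathbf n|^2=0$. Thus
$$K|\Pi\mathbf x|^2=\sum_i\Big(K|\mathbf x_i-X_{\mathbf x}\mathbf v_i|^2+t_0w_i|X_{\mathbf x}\mathbf v_i|^2\Big).$$
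Minimizing the $i$-th term over the vector $X_{\mathbf x}\mathbf v_i$ gives $\sigma_i^0|\mathbf x_i|^2$.

2. Let $k'=1-k$, $\tau\in[-t_0/4,t_0]$ and $\sigma=\tau/(1+k\tau)$. Then
$$\varphi(\sigma)=(1-m^2)\tau-\tau^2Q(\tau),\qquad Q(\tau)=\frac k{1+k\tau}+\frac{m^2k'}{1-k'\tau}.$$
Using $1-k't_0=m(1+kt_0)$, we find
$$Q(t_0)-Q(\tau)=\frac{t_0-\tau}{(1+kt_0)(1+k\tau)}\Big(\frac{mk'^2}{1-\sigma}-k^2\Big).$$
The bracket is positive, because $m(k'/k)^2=m(K-1)^2>2>1-\sigma$. Since $\sum w_i=\sum w_i^2=1$, it follows that
$$\sum_i\varphi(\sigma_i^0)\ge(1-m^2)t_0-t_0^2Q(t_0)=\varphi(\delta)=\delta^2 .$$
Equality requires every $w_i$ to be $0$ or $1$. ∎

**Proposition 1.** *Let $0.3\le m<1$, and let $\mathbf n$ be a unit vector with $X_{\mathbf u}\mathbf n=0$. Suppose that*
$$\sigma_i^0(1-\sigma_i^0)|\mathbf b_i|^2\le m^2\quad\text{for all }i.\tag{12}$$
*Then $G_m\ge\delta^2$, with equality only for decagon states.*

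**Proof:** Put $\mathbf d_i=(1-\sigma_i^0)\mathbf a_i-m\mathbf e$. Apply lemma 3 to $\mathbf u$, and use (10) with $|\mathbf u_i|^2=1-|\mathbf a_i|^2-z_i^2$. This gives
$$G_m\ge K|\Pi z|^2+\sum_i\varphi(\sigma_i^0)+\sum_i\Big(\frac{|\mathbf d_i|^2}{1-\sigma_i^0}-\sigma_i^0z_i^2\Big).$$
Since $\mathbf a_i\perp\mathbf b_i$, we have $\mathbf d_i\cdot\mathbf b_i=-mz_i$, so $m^2z_i^2\le|\mathbf d_i|^2|\mathbf b_i|^2$. By (12), each bracket is non-negative. Hence $G_m\ge\delta^2$.

In the case of equality, $\mathbf n=\pm\mathbf v_l$, $\Pi z=0$, and all brackets vanish. For $i\neq l$ this gives $\mathbf a_i=m\mathbf e$ and therefore $z_i=0$. Since $z_i=X_z\mathbf v_i$ and these five $\mathbf v_i$ span $\mathbb R^3$, also $z_l=0$. Then $\mathbf d_l=0$, so $\mathbf a_l=\mathbf e$, and lemma 2 applies. ∎

### 4.3. The decagon parabola

**Theorem 2.** *For $7\le S\le12$,*
$$E_{\min}(S)=\frac{5+\sqrt5}{12}S^2-12\sqrt5+\frac{\sqrt5-1}{60}(12-S)^2 .\tag{13}$$
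*For $7\le S<12$ the relative ground states are, up to rotations, exactly the decagon states with $m=(S-2)/10$.*

**Proof:** The case $S=12$ is trivial. Otherwise take $\mathbf S=S\mathbf e$ and $m=(S-2)/10\ge\frac12$. Since $\sigma(1-\sigma)\le\frac14\le m^2$, condition (12) holds for every state. Proposition 1 and (8) give
$$H_0\ge\tfrac12S^2-12\sqrt5+2\kappa(1+5m^2),$$
with equality exactly for the decagon states. The right-hand side equals that of (13). ∎

For smaller $m$ the argument still works near a decagon state.

**Lemma 4.** *Let $m_p\ge0.3$ converge to $m<1$, and let the states $\mathbf s^{(p)}$ converge to a decagon state with parameter $m$. Then $G_{m_p}(\mathbf s^{(p)})\ge(1-m_p)^2$ for large $p$.*

**Proof:** The limit of the matrices $X_{\mathbf u}$ has kernel $\mathbb R\mathbf v_l$. The unit kernel vectors therefore converge to $\mathbf v_l$, up to sign. Thus $\sigma_i^0\to0$ for $i\ne l$, while $\mathbf b_l\to0$. So (12) holds for large $p$. ∎

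## 5. Stationary states

A change of ground state need not change the magnetization. The next result excludes such a coincidence for the icosahedron.

**Proposition 2.** *Let $0.3\le m\le\frac12$. A stationary point of $H_{B_m}$ with $\mathbf S=S_m\mathbf e$ and $G_m=\delta^2$ is a decagon state.*

**Proof:** Suppose that it is not. By lemma 2, all $\mathbf b_i\ne0$. By (9), the state is a stationary point of $G_m$. Hence there are Lagrange parameters $\lambda_i,\omega_i$ with
$$\mathbf a_i-m\mathbf e=\lambda_i\mathbf a_i+\omega_i\mathbf b_i,\qquad\mathbf f_i\equiv K(\Pi\mathbf b)_i=\lambda_i\mathbf b_i+\omega_i\mathbf a_i .\tag{14}$$
We omit the index when only one pair is involved, and write
$$c=|\mathbf a|,\quad r=|\mathbf b|>0,\quad y=\mathbf a\cdot\mathbf e,\quad A=1-\lambda,\quad D=|\mathbf a-m\mathbf e|^2=c^2-2my+m^2 .$$
The first equation in (14) reads $m\mathbf e=A\mathbf a-\omega\mathbf b$. Therefore
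$$my=Ac^2,\qquad m^2=A^2c^2+\omega^2r^2,\qquad|\mathbf f|^2=\lambda^2r^2+\omega^2c^2,\qquad D+\lambda r^2=\lambda-my+m^2 .\tag{15}$$
Moreover,
$$K|\Pi\mathbf b|^2=\sum_i\lambda_ir_i^2=k\sum_i|\mathbf f_i|^2,\qquad\sum_iy_i=1+5m .\tag{16}$$

*Step 1: $A>m$ for every pair.* Fix a pair. Since $\Pi_{ii}=\frac12$, we have $K|\Pi\mathbf b|^2\ge2k|\mathbf f|^2$. By (16), the five other values of $y_i-m$ add up to $1-y$. Hence
$$G_m\ge2k|\mathbf f|^2+c^2-2my+m^2+\tfrac15(1-y)^2 .$$
If $A<0$, then $y\le0$ and $\lambda>1$, so $G_m\ge2k+\frac15>\delta^2$.

If $0\le A\le m$, then (15) gives $y\le c^2$ and $\omega^2\ge m^2$, and also $\lambda\ge\delta$. Using $1-2k=1/\sqrt5$, we get
$$G_m-\delta^2\ge2km^2-\frac{1-2m}{\sqrt5}\,r^2+\frac{r^4}5\ge2km^2-\frac{(1-2m)^2}4>0 .$$
The last inequality holds because $2km^2>0.049$ and $(1-2m)^2/4\le0.04$. Both cases contradict $G_m=\delta^2$.

*Step 2: identities for one pair.* Now (15) gives $c\le m/A$ and $\omega^2\le m^2<A^2$. Define
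$$\alpha=\omega^2/A\ge0,\qquad\sigma=\lambda+\alpha,\qquad\beta=1-\sigma=A-\alpha>0,\qquad\xi=(m-\alpha)/\beta .$$
Solving (15) yields
$$my=\frac{m^2-\omega^2}\beta,\qquad r^2=\frac{A^2-m^2}{A\beta},\qquad1-\xi=\frac{Ar^2}{A+m}\ge\frac{r^2}2 .\tag{17}$$
From (15), (17) and (10) we obtain
$$D+\lambda r^2=\varphi(\sigma)+\frac{\alpha^2}\beta=(\xi-m)^2+\sigma(1-\xi^2).\tag{18}$$
We also have
$$D\ge(\xi-m)^2 .\tag{19}$$
To see this, fix $A$. Both $D=(1-2A)c^2+m^2$ and $\xi$ are affine in $c^2$, so $D-(\xi-m)^2$ is concave in $c^2\in[0,m^2/A^2]$. At $c=m/A$ it vanishes. At $c=0$ it equals $\xi(2m-\xi)$ with $\xi=m/(A+m)$, which is positive because $A+m>\frac12$.

*Step 3: the form of the $\sigma_i$.* We first show that $X_{\mathbf u}$ has rank 2. Otherwise $X_{\mathbf b}=X_{\mathbf u}+\mathbf eX_z$ has a unit kernel vector. Lemma 3 applied to $\mathbf b$, together with (10), then gives
$$G_m\ge\sum_i\varphi(\sigma_i^0)+\sum_i\frac{|(1-\sigma_i^0)\mathbf a_i-m\mathbf e|^2}{1-\sigma_i^0}\ge\delta^2 .$$
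Equality forces $\mathbf a_l=\mathbf e$ for some $l$, contrary to $\mathbf b_l\ne0$. So the kernel of $X_{\mathbf u}$ is spanned by a single unit vector $\mathbf n$.

The parts of (14) orthogonal to $\mathbf e$ give $K(\Pi\mathbf u)_i=\sigma_i\mathbf u_i$. By (6), it follows that $X_{\mathbf u}\mathbf v_i=(1-k\sigma_i)\mathbf u_i$ and $\sum_i\sigma_i\mathbf u_i\mathbf v_i^{\top}=0$. Therefore
$$X_{\mathbf u}\sum_i\frac{\sigma_i}{1-k\sigma_i}\,\mathbf v_i\mathbf v_i^{\top}=0 .$$
The sum is a symmetric matrix with range in $\mathbb R\mathbf n$, so it equals $t\,\mathbf n\mathbf n^{\top}$ for some real $t$. Lemma 1 now gives
$$\sigma_i=\frac{tw_i}{1+ktw_i},\qquad1+ktw_i=\frac1{1-k\sigma_i}>0 .\tag{20}$$

*Step 4: $t\ge t_0$.* Summing the last identity in (15) and using (16), we get $G_m=\sum_i\lambda_i-m\delta$. Since $G_m=\delta^2$, this means $\sum_i\lambda_i=\delta$. Hence
$$\delta\le\sum_i\sigma_i=t-kt^2\sum_i\frac{w_i^2}{1+ktw_i}.$$
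In particular $t>0$. As $w_i\le1$, the right-hand side is at most $t/(1+kt)$. Thus $t\ge t_0$.

*Step 5: comparison with lemma 3.* Put $\theta=t_0/t\in(0,1]$. By (16), $G_m=\sum_iL_i$, where
$$L=D+\theta\lambda r^2+(1-\theta)k|\mathbf f|^2 .$$
We claim that $L\ge\varphi(\sigma^0)$ for each pair, with $\sigma^0$ defined by (11).

By (20), $\sigma^0=\eta\sigma$, where $\eta=\theta/\big(1-(1-\theta)k\sigma\big)\in(0,1]$. This number satisfies
$$\eta-\theta=(1-\theta)k\sigma^0,\qquad1-\eta=(1-\theta)(1-k\sigma^0).$$
Since $|\mathbf f|^2\ge\lambda^2r^2$,
$$L\ge D+\eta\lambda r^2+(1-\theta)kr^2\lambda(\lambda-\sigma^0).$$
Adding $\eta$ times (18) to $1-\eta$ times (19) gives $D+\eta\lambda r^2\ge(\xi-m)^2+\sigma^0(1-\xi^2)$. By (10), therefore,
$$L\ge\varphi(\sigma^0)+\frac{\big(m-(1-\sigma^0)\xi\big)^2}{1-\sigma^0}+(1-\theta)kr^2\lambda(\lambda-\sigma^0).\tag{21}$$

The last term can be negative only if $\lambda$ lies strictly between $0$ and $\sigma^0$. This is impossible for $\sigma\le0$, since then $\lambda\le\sigma\le\sigma^0\le0$. It remains to consider $0<\lambda<\sigma^0\le\sigma$. In this case put
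$$\rho=\sigma-\sigma^0=(1-\eta)\sigma\ge(1-\theta)(1-k)\lambda .$$
Then
$$m-(1-\sigma^0)\xi=\alpha-\rho\xi=(\sigma^0-\lambda)+\rho(1-\xi).$$
By (17) and $0<1-\sigma^0<1$, the middle term of (21) is at least
$$4(\sigma^0-\lambda)\rho(1-\xi)\ge2(1-k)(1-\theta)r^2\lambda(\sigma^0-\lambda).$$
As $2(1-k)>k$, it compensates the last term. This proves the claim.

*Step 6: conclusion.* We have shown that
$$\delta^2=G_m\ge\sum_i\varphi(\sigma_i^0)\ge\delta^2 .$$
By lemma 3, $\mathbf n=\pm\mathbf v_l$ for some $l$. For $i\ne l$, (20) then gives $\sigma_i=0$, and (17) gives $y_i\le m$. Now (16) forces $y_l\ge1$. Hence $\mathbf b_l=0$, a contradiction. ∎

## 6. The magnetization jump

### 6.1. A competing state

**Lemma 5.** *For $m=0.31$ the decagon states are not ground states of $H_{B_m}$.*

**Proof:** We use a trial state with the symmetry of the 4-$\theta$ family of [2]. Rotate the $\mathbf v_i$ so that $\mathbf e$ is a threefold axis, and label each antipodal pair so that $\mathbf v_i\cdot\mathbf e>0$. The $\mathbf v_i$ then form two triples
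$$\mathbf v_i=\sqrt{1-\gamma_\pm}\,\mathbf e_i+\sqrt{\gamma_\pm}\,\mathbf e,\qquad\gamma_\pm=\frac{5\pm2\sqrt5}{15}.$$
Within each triple the unit vectors $\mathbf e_i\perp\mathbf e$ form angles of $120^\circ$. Set
$$\mathbf a_i=c\big(p\,\mathbf e-\sqrt{1-p^2}\,\mathbf e_i\big),\qquad\mathbf b_i=\sqrt{1-c^2}\,\big(p\,\mathbf e_i+\sqrt{1-p^2}\,\mathbf e\big),$$
with $c,p>0$. Take $(c^2,p^2)=(0.25,\,0.62)$ on the $+$ triple and $(0.15,\,0.985)$ on the $-$ triple. Then $\sum_i|\mathbf a_i|^2=1.2$ and $\mathbf S=S\mathbf e$, where
$$S=6\big(\sqrt{0.155}+\sqrt{0.14775}\big)\in(4.6684,\,4.6686).$$
From (6),
$$|\Pi\mathbf b|^2=\tfrac94\Big(\sqrt{0.465(1-\gamma_-)}-\sqrt{0.83725(1-\gamma_+)}\Big)^2+\tfrac92\Big(\sqrt{0.285\,\gamma_-}-\sqrt{0.01275\,\gamma_+}\Big)^2 .$$
To five places the four roots are $0.66980$, $0.55547$, $0.10015$ and $0.08973$. Hence $|\Pi\mathbf b|^2<0.02991$, and
$$G_m=K|\Pi\mathbf b|^2+1.2-mS+6m^2<0.4377,\qquad\text{whereas}\quad\delta^2=0.4761 .$$
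Since $S_m=5.1$, equation (9) gives $H_{B_m}-h(m)<0.0932-0.0949<0$. ∎

### 6.2. The critical field

The decagon family reaches saturation at $B_1=10+2\sqrt5$.

**Theorem 3.** *There is an $m_c\in(0.31,\frac12)$ such that the field $B_c=B_{m_c}$ and the magnetization $S_c=S_{m_c}$ have the following properties.*

1. *For $B_c<B<10+2\sqrt5$, the ground states of $H_B$ are exactly the decagon states with $B_m=B$.*
2. *At $B=B_c$ the decagon states, of magnetization $S_c$, are ground states, and there is also a ground state of magnetization $S_-<S_c$. All ground states for $0<B<B_c$ have $S\le S_-$. Thus the magnetization jumps at $B_c$.*
3. *Formula (13) holds on $[S_c-\epsilon,12]$ for some $\epsilon>0$, and $E_{\min}(S)$ is not convex.*

*In particular, $5.866<B_c<6+\sqrt5$.*

**Proof:** Let $\mathcal M$ be the set of $m\in[0.31,1]$ for which the decagon states are ground states of $H_{B_m}$. This set is closed. For $\frac12\le m<1$, proposition 1 and (9) show that the decagon states are the only ground states. By lemma 5, $0.31\notin\mathcal M$. Let $m_c$ be the least number with $[m_c,1]\subset\mathcal M$, so that $0.31<m_c\le\frac12$.

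We first note the following uniqueness property.

(U) For $m_c\le m<1$, every ground state of $H_{B_m}$ with magnetization $S_m$ is a decagon state.

Indeed, such a state has $G_m=\delta^2$ by (9), and proposition 1 or 2 applies.

*Part 1.* Let $m_c<m'<m<m''<1$. By monotonicity, every ground state at $B_m$ has $S_{m'}\le S\le S_{m''}$. Letting $m',m''\to m$ gives $S=S_m$, and (U) applies.

*Part 2.* Choose $m_p\uparrow m_c$ with $m_p\ge0.31$ and $m_p\notin\mathcal M$, and ground states $\mathbf s^{(p)}$ at the fields $B_{m_p}$. By (9),
$$G_{m_p}(\mathbf s^{(p)})<(1-m_p)^2 .$$
A subsequence converges to a ground state at $B_c$. Call its magnetization $S_-$. By lemma 4 this limit is not a decagon state with parameter $m_c$, so $S_-\ne S_c$ by (U). Monotonicity gives $S_-\le S_c$, and it also gives the assertion for $B<B_c$. Since the ground states at $B_{1/2}$ are all decagon states, $m_c<\frac12$.

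*Part 3.* Ground states in a field are relative ground states, so (13) holds on $[S_c,12]$. Suppose that it fails along a sequence of total spins $S_{m_p}\uparrow S_c$. By (8), the corresponding relative ground states, oriented along $\mathbf e$, satisfy $G_{m_p}<(1-m_p)^2$. A subsequence converges to a state with $\mathbf S=S_c\mathbf e$ and $G_{m_c}\le(1-m_c)^2$. By (9) this is a ground state at $B_c$, and by (U) it is a decagon state. This contradicts lemma 4.

Finally, $E_{\min}(S)-B_cS$ attains its minimum at both $S_-$ and $S_c$. Just below $S_c$ it is strictly larger, because (13) is strictly convex. So $E_{\min}$ is not convex.

The bounds on $B_c$ follow from $B_{0.31}>5.866$ and $B_{1/2}=6+\sqrt5$. ∎

## 7. Summary

For systems with an odd lowest eigenspace we have raised the bounding parabola of [1] by an explicit term. The resulting criterion for parabolicity needs no smoothness assumption. It shows that neither the lower parabolas of the icosahedron and dodecahedron, nor the upper parabolas of the three icosahedral polyhedra treated in [1], are attained for $0<S<N$.

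For the icosahedron we have replaced the bound by the exact minimal energy for $S\ge7$ and, more generally, down to and slightly past the upper end of the magnetization jump. We have also proved that this jump, found numerically in [2], exists.

Our lower bound on $B_c$ is within about $0.01$ of the numerical value in [2], but the upper bound is far from it. We have not bounded the size of the jump from below, nor shown that the 4-$\theta$ family is optimal at low fields. A proof of the latter would determine $B_c$ and the whole magnetization curve.

## References

[1] H.-J. Schmidt and M. Luban, Classical ground states of symmetric Heisenberg spin systems, *J. Phys. A: Math. Gen.* **36** (2003) 6351; arXiv:cond-mat/0209157.

[2] C. Schröder, H.-J. Schmidt, J. Schnack and M. Luban, Metamagnetic phase transition of the antiferromagnetic Heisenberg icosahedron, *Phys. Rev. Lett.* **94** (2005) 207203.

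[3] N. P. Konstantinidis, Antiferromagnetic Heisenberg model on the icosahedron: influence of connectivity and the transition from the classical to the quantum limit, *J. Phys.: Condens. Matter* **27** (2015) 076001.

[4] N. P. Konstantinidis, Magnetic field-induced degenerate ground state in the classical antiferromagnetic XX model on the icosahedron, arXiv:2511.06004.

[5] H.-J. Schmidt, Theory of ground states for classical Heisenberg spin systems IV, arXiv:1710.00318.

[6] H.-J. Schmidt and W. Florek, Theory of ground states for classical Heisenberg spin systems VI, arXiv:2005.10487.

[7] P. Delsarte, J.-M. Goethals and J. J. Seidel, Spherical codes and designs, *Geom. Dedicata* **6** (1977) 363.

[8] P. W. H. Lemmens and J. J. Seidel, Equiangular lines, *J. Algebra* **24** (1973) 494.

[9] D. H. Lyons and T. A. Kaplan, Method for determining ground-state spin configurations, *Phys. Rev.* **120** (1960) 1580.
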